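\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\K{\mathrm{K}}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\ST{{\mathbf S}}
\def\A{{\mathbf A}}
\def\M{\mathrm{M}}
\def\Oc{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Three-cycles, Del Pezzo surfaces and jacobians]
{Three-cycles, Del Pezzo surfaces of degree $1$ and jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic zero. We fix an algebraic
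closure $\bar K$ and put $\Gal(K)=\Aut(\bar K/K)$. For an abelian variety
$X$ over $K$, we denote by $\End(X)$ its ring of endomorphisms over
$\bar K$, by $X_2$ the Galois module of $\bar K$-points killed by $2$, and
by $K(X_2)$ the field of definition of these points.

Zarhin found several ways to attach a jacobian with few endomorphisms to a
degree $n$ polynomial $f$ with Galois group $\ST_n$ or $\A_n$. He showed
that the endomorphism ring is $\Z$ for the hyperelliptic curve $y^2=f(x)$
when $n\ge5$ \cite{ZMRL}, and for the branch quartic of a certain Del Pezzo
surface of degree $2$ when $n=7$ \cite{Z2}. For $n=8$ he used the genus $4$
branch curve of a Del Pezzo surface of degree $1$, and proved that the
endomorphism algebra of its jacobian is $\Q$ or a quadratic field
\cite[Th. 1.1]{Z1}.

We give a short proof of this last theorem. The proof also shows that the
quadratic field never occurs. Eight distinct points of $\P^2$ are said to be
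{\sl in general position} if no line contains three of them, no conic
contains six, and no cubic through all eight is singular at one of them.
This is the condition for their blow-up to be a Del Pezzo surface of degree
$1$ \cite[Th. 1 on p. 27]{Demazure}.

\begin{thm}
\label{main}
Suppose that $f\in K[t]$ is irreducible of degree $8$, with roots
$\alpha_1,\dots,\alpha_8\in\bar K$ and Galois group $\ST_8$ or $\A_8$.
\begin{itemize}
\item[(i)] The points $(\alpha_i^3:\alpha_i:1)\in\P^2(\bar K)$,
$1\le i\le 8$, are in general position.
\item[(ii)] Denote by $S_f$ the blow-up of $\P^2$ at these points, by $C_f$
the branch curve of its bi-anticanonical map, and by $J(C_f)$ the jacobian
of $C_f$. Then $\End(J(C_f))=\Z$. In particular, the fourfold $J(C_f)$ is
absolutely simple.
\item[(iii)] Suppose that $h\in K[t]$ satisfies the same hypotheses as $f$
and has a different splitting field (as it does if the two splitting fields
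are linearly disjoint over $K$). Then, over $\bar K$, the abelian varieties
$J(C_f)$ and $J(C_h)$ are not isomorphic, and neither are the surfaces
$S_f$ and $S_h$.
\end{itemize}
\end{thm}

\begin{ex}
The polynomial $f=t^8-t-1$, considered in \cite[Ex. 1.2]{Z1}, has Galois
group $\ST_8$ over $\Q$ \cite[p. 45]{Serre}. Hence $C_f$ is a genus $4$
curve over $\Q$ whose jacobian has endomorphism ring $\Z$ over $\C$.
\end{ex}

In \cite[Th. 4.3]{Z1} the ring $\Z$ was obtained for surfaces whose Galois
image in the Weyl group $W(E_8)$ has index at most $2$. Explicit surfaces
with full image were later found by V\'arilly-Alvarado and Zywina
\cite{VZ}. We shall see that it is enough for the image to contain a
conjugate of the standard subgroup $\A_8$ (Remark \ref{weyl}).

The proof in \cite{Z1}, which is the only earlier one known to us, has two
main parts. The first identifies $J(C_f)_2$ with the permutation module
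$\F_2^8$ by computing the Weil pairing in terms of theta characteristics. We
need only check that one point of $J(C_f)_2$ is nonzero, and one exact
sequence does this. The second part studies the Galois action on the
endomorphism algebra. It uses the field of definition of endomorphisms,
minimal covers of finite groups, Albert's classification, the degrees of the
projective representations of $\A_8$, and theorems of Feit--Tits \cite{FT}
and Kleidman--Liebeck \cite{KL}. We replace all of these by one observation:
a $3$-cycle lifts to an element of order $3$ in the $2$-adic Galois image,
and this element fixes a subspace of codimension $2$. What remains is a
count of dimensions.

Several ideas are borrowed from Zarhin's papers. The points $x_i$ of Section
\ref{DP}, and the reason why they are killed by $2$, come from
\cite[Sect. 2]{Z1}, which is based on letters of Dolgachev. The use of
invariant subspaces to reduce injectivity to a single non-vanishing, and the
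use of sums of roots to test general position, appear for seven points in
\cite[Sect. 4 and Lemma 1.3]{Z2}. Treating the endomorphisms as an algebra
normalized by the Galois group, and analyzing that algebra in the manner of
Clifford, is the method of {\sl very simple} representations
\cite{ZTexel,ZMMJ}. Elements of large prime order in the Galois image have
been used to restrict endomorphisms by Goodman \cite{Goodman}. Our proof of
Theorem \ref{main} does not rely on any result of these papers.

Section \ref{DP} describes the points of order $2$ on the jacobian of the
branch curve. Section \ref{AV} determines the endomorphisms of an abelian
fourfold with such points of order $2$. Theorem \ref{main} is deduced in
Section \ref{jacob}.

\section{Del Pezzo surfaces of degree $1$}
\label{DP}

We begin with a classical property of the permutation module (cf.
\cite{Mortimer}). It will be used once in each of the three remaining
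sections, including this one. For a field $k$, let $\A_8$ act on $k^8$ by
permuting the standard basis $e_1,\dots,e_8$.

\begin{lem}
\label{perm}
If an $\A_8$-invariant subspace of $k^8$ contains a vector whose coordinates
are not all equal, then it contains all the $e_i-e_j$, and hence all vectors
with coordinate sum zero. In particular, every invariant subspace has
dimension $0$, $1$, $7$ or $8$.
\end{lem}

\begin{proof}
Such a vector $v$ is moved by some $3$-cycle $c$. The nonzero vector
$w=cv-v$ has at most three nonzero coordinates, so there are distinct
$i,j,l$ with $w_i\ne0$ and $w_j=w_l=0$. The subspace then contains
$(i\,j\,l)w-w=w_i(e_j-e_i)$. Now use the double transitivity of $\A_8$.
\end{proof}

\begin{sect}
\label{surface}
Let $S$ be a Del Pezzo surface of degree $1$ over $K$. Picard groups and
cohomology will be taken over $\bar K$. We use the following standard facts
(\cite[pp. 66--69]{Demazure}, \cite[Sect. 8.8]{Dolgachev},
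\cite[Sect. 24--25]{Manin}).

Over $\bar K$ there is a morphism $\pi:S\to\P^2$ which is the blow-up of
eight points in general position. Let $E_1,\dots,E_8$ be its exceptional
curves and $H$ the preimage of a line avoiding the eight points. The
canonical class is $\K_S=-3H+\sum E_i$, the class $-\K_S$ is ample, and
$$\K_S\cdot\K_S=1,\qquad \K_S\cdot E_i=-1,\qquad \K_S\cdot H=-3.$$
The system $|-2\K_S|$ makes $S$ a double cover of a quadric cone, branched
at the vertex and along a smooth irreducible curve of genus $4$. We identify
this curve with its reduced preimage $C\subset S$. The curve $C$ is
canonically attached to $S$, so it is defined over $K$, and its class is
$-3\K_S$. The covering (Bertini) involution fixes $C$ pointwise and acts as
$-1$ on the orthogonal complement $\K_S^\perp\subset\Pic(S)$.

Let $r:\Pic(S)\to\Pic(C)$ be the restriction map; it commutes with
$\Gal(K)$. The last two properties of the involution give $r(a)=r(-a)$ for
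$a\in\K_S^\perp$. Thus $r(\K_S^\perp)\subset J(C)_2$, and in particular
$$x_i:=r(E_i+\K_S)\in J(C)_2\qquad(1\le i\le8).$$
\end{sect}

\begin{lem}
\label{basis}
Suppose that $\Gal(K)$ permutes $E_1,\dots,E_8$ through $\ST_8$ or $\A_8$.
Then $x_1,\dots,x_8$ is a basis of $J(C)_2$, and $\Gal(K)$ permutes the
$x_i$ in the same way as the $E_i$.
\end{lem}

\begin{proof}
The map $\F_2^8\to J(C)_2$, $e_i\mapsto x_i$, is Galois-equivariant, and
both spaces have dimension $8$. Its kernel is $\A_8$-invariant. By Lemma
\ref{perm}, the kernel is zero or contains $(1,\dots,1)$. So it suffices to
show that $\sum x_i\ne0$.

We have $C-H\in\K_S^\perp$ and
$$\sum_{i=1}^8(E_i+\K_S)=3H+9\K_S=-3(C-H)$$
in $\Pic(S)$. Hence $\sum x_i=r(C-H)$. Consider the exact sequence
$$0\to\Oc_S(-H)\to\Oc_S(C-H)\to\Oc_C(C-H)\to0.$$
The class $C-H=8H-3\sum E_i$ is nonzero and orthogonal to the ample class
$-\K_S$, so $H^0(S,\Oc_S(C-H))=0$. Also $H^1(S,\Oc_S(-H))=0$, because
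$H^0(S,\Oc_S)\to H^0(H,\Oc_H)$ is onto and $H^1(S,\Oc_S)=0$ on the rational
surface $S$. Therefore the line bundle $\Oc_C(C-H)$ has no nonzero section,
and so it is not trivial.
\end{proof}

\section{Abelian varieties}
\label{AV}

\begin{thm}
\label{mainAV}
Let $X$ be an abelian fourfold over $K$. Suppose that $X_2$ has a basis
which $\Gal(K)$ permutes through $\ST_8$ or $\A_8$. Then $\End(X)=\Z$.
\end{thm}

\begin{sect}
\label{tate}
Let $T\cong\Z_2^8$ be the $2$-adic Tate module of $X$. The given basis
identifies $T/2T=X_2$ with $\F_2^8$. Let $G\subset\Aut(T)$ be the image of
$\Gal(K)$; it is compact. Put
$$V=T\otimes_{\Z_2}\bar\Q_2,\qquad D=\End(X)\otimes_\Z\bar\Q_2.$$
We need three standard facts.
\begin{itemize}
\item[(a)] $\End(X)$ is a free $\Z$-module of finite rank, and $D$ is a
semisimple subalgebra of $\End(V)$ \cite[Sect. 19]{Mumford}. It is
normalized by $G$, since a Galois conjugate of an endomorphism is an
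endomorphism.
\item[(b)] A polarization of $X$ over $K$ gives a nondegenerate alternating
form on $V$, which $G$ preserves up to scalars. The adjoint map
$u\mapsto u^*$ for this form preserves $D$, on which it is the Rosati
involution \cite[Sect. 20]{Mumford}.
\item[(c)] $D\ne\End(V)$. Indeed, to bound the rank of $\End(X)$ we may
work over $\C$, by the Lefschetz principle. There $\End(X)\otimes\R$ embeds
in $\End_\C(\mathrm{Lie}\,X)$, whose real dimension is $32<64$.
\end{itemize}
Let $\Sigma$ be the set of elements of order $3$ in $G$ whose reduction
modulo $2$ is a $3$-cycle. We call a subspace $W\subset V$ {\sl stable} if
$sW=W$ for all $s\in\Sigma$.
\end{sect}

\begin{lem}
\label{lift}
\begin{itemize}
\item[(i)] Every $3$-cycle is the reduction of an element of $\Sigma$.
\item[(ii)] For $s\in\Sigma$, the space $V^s$ of vectors fixed by $s$ has
dimension $6$.
\item[(iii)] A nonzero stable subspace of even dimension is equal to $V$.
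\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $g\in G$ reducing to the given $3$-cycle. Since
$g^3\equiv1\pmod 2$, we have $g^{3\cdot4^n}\to1$ as $n\to\infty$. As
$g^{4^{n+1}}=g^{4^n}g^{3\cdot 4^n}$, the sequence $g^{4^n}$ converges to
some $s\in G$. Then $s^3=1$, and $s\equiv g\pmod2$ because
$4^n\equiv1\pmod3$.

(ii) The idempotent $(1+s+s^2)/3\in\End(T)$ projects $V$ onto $V^s$, and
$\F_2^8$ onto the $6$-dimensional fixed space of a $3$-cycle. An idempotent
has the same rank as its reduction.

(iii) A stable subspace $W$ is defined over some finite extension of $\Q_2$.
Let $R$ be the ring of integers of this extension and $k$ its residue field.
Then $W\cap(T\otimes R)$ has rank $\dim W$, and it is a direct summand of
$T\otimes R$ because the quotient is torsion-free. Its reduction is
therefore a subspace of $k^8$ of dimension $\dim W$. By (i), this subspace
is invariant under all $3$-cycles, and they generate $\A_8$. By Lemma
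\ref{perm}, $\dim W\in\{0,1,7,8\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainAV}]
Step 1. {\sl The algebra $D$ is simple.} We have
$V=\bigoplus\varepsilon V$, where $\varepsilon$ runs over the primitive
central idempotents of $D$. These idempotents are permuted by $*$ and by
conjugation by $G$. The two actions commute, since $G$ preserves the form up
to scalars. Hence $V$ is the direct sum of the distinct subspaces of the
form
$$P=\varepsilon V+\varepsilon^*V,$$
and $G$ permutes these summands. Each $P$ has positive even dimension. Indeed,
if $\varepsilon\ne\varepsilon^*$, then $\dim P=2\dim\varepsilon V$, because
adjoint operators have equal rank. If $\varepsilon=\varepsilon^*$, then $P$
is orthogonal to its complement $(1-\varepsilon)V$, so the alternating form
is nondegenerate on $P$.

Suppose that $sP\ne P$ for some $s\in\Sigma$. Then $P$, $sP$, $s^2P$ are
three distinct summands, permuted cyclically by $s$, so $s$ fixes no nonzero
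vector of $P\oplus sP$. This is impossible, since $\dim(P\oplus sP)\ge4$ and
$\dim V^s=6$. Thus $P$ is stable, and $P=V$ by Lemma \ref{lift}(iii).

So $\varepsilon$ and $\varepsilon^*$ are the only primitive central
idempotents. An element of order $3$ cannot interchange them. If they were
distinct, $\varepsilon V$ would therefore be a stable subspace of dimension
$4$, contrary to Lemma \ref{lift}(iii). Hence $\varepsilon=1$.

Step 2. {\sl The algebra $D$ consists of scalars.} By Step 1,
$D\cong\M_d(\bar\Q_2)$ for a divisor $d$ of $8$. The centralizer of $D$ in
$\End(V)$ is isomorphic to $\M_{8/d}(\bar\Q_2)$ and is also normalized by
$G$. If $d=2$ or $4$, one of these two algebras is isomorphic to
$\M_4(\bar\Q_2)$. Call it $A$, and let $W\subset V$ be a simple
$A$-submodule, so that $\dim W=4$. For $s\in\Sigma$, the subspace $sW$ is
again a simple $A$-submodule, and
$$W\cap sW\supset W\cap V^s\ne0$$
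because $4+6>8$. Hence $sW=W$. Thus $W$ is stable, contrary to Lemma
\ref{lift}(iii). Since $d\ne8$ by \ref{tate}(c), we get $d=1$. So the ring
$\End(X)$ has rank $1$, that is, $\End(X)=\Z$.
\end{proof}

\begin{cor}
\label{nonisom}
Let $X$ be as in Theorem \ref{mainAV}. If an abelian variety $Y$ over $K$
becomes isomorphic to $X$ over $\bar K$, then $K(Y_2)=K(X_2)$.
\end{cor}

\begin{proof}
Let $u:X\to Y$ be an isomorphism over $\bar K$. For $\sigma\in\Gal(K)$ we
have $u^{-1}\circ\sigma(u)\in\Aut(X)=\{\pm1\}$. Since $-1$ acts trivially on
$X_2$, the bijection $u:X_2\to Y_2$ is Galois-equivariant.
\end{proof}

\section{Jacobians}
\label{jacob}

\begin{thm}
\label{general}
In the notation of \ref{surface}, suppose that $\Gal(K)$ permutes
$E_1,\dots,E_8$ through $\ST_8$ or $\A_8$. Then $\End(J(C))=\Z$, and
$K(J(C)_2)$ is the smallest extension of $K$ over which every $E_i$ is
defined.
\end{thm}

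\begin{proof}
Combine Lemma \ref{basis} with Theorem \ref{mainAV}.
\end{proof}

It remains to check that our eight points give a Del Pezzo surface.

\begin{prop}
\label{position}
For $f$ as in Theorem \ref{main}, the points $b_i=(\alpha_i^3:\alpha_i:1)$
are in general position.
\end{prop}

\begin{proof}
Otherwise some nonzero form $F(x,y,z)$ over $\bar K$ of degree $d$ vanishes
at each $b_i$ to order at least $m_i$, where, after renumbering,
$(d;m_1,\dots,m_8)$ is one of
$$(1;1,1,1,0,0,0,0,0),\quad(2;1,1,1,1,1,1,0,0),\quad(3;2,1,1,1,1,1,1,1).$$
In each case $\sum m_i=3d$ and the $m_i$ are not all equal.

Put $p(t)=F(t^3,t,1)$. If $p=0$, then $d=3$ and $F$ is proportional to the
irreducible cubic $xz^2-y^3$. But that cubic is smooth at every $b_i$, so
$p\ne0$. Now $p$ has degree at most $3d$ and is divisible by
$\prod(t-\alpha_i)^{m_i}$, so it is a nonzero constant multiple of this
product. A monomial $x^ay^bz^c$ of $F$ contributes $t^{3d-2b-3c}$ to $p$.
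Hence $t^{3d-1}$ does not occur in $p$, which means that
$$\sum_{i=1}^8m_i\alpha_i=0.$$
The linear relations among the $\alpha_i$ with rational coefficients form an
$\A_8$-invariant subspace of $\Q^8$. It contains $(m_1,\dots,m_8)$, so by
Lemma \ref{perm} it contains $e_1-e_2$. Then $\alpha_1=\alpha_2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{position}. The set $\{b_1,\dots,b_8\}$ is
Galois-invariant, so $S_f$ is a Del Pezzo surface of degree $1$ over $K$,
and $\Gal(K)$ permutes the curves $E_i$ as it permutes the roots $\alpha_i$.
Theorem \ref{general} gives (ii), and shows that $K(J(C_f)_2)$ is the
splitting field of $f$. The same holds for $h$. By Corollary \ref{nonisom},
$J(C_f)$ and $J(C_h)$ are not isomorphic over $\bar K$. Finally, an
isomorphism $S_f\to S_h$ over $\bar K$ would carry $C_f$ onto $C_h$ and so
would induce an isomorphism of their jacobians. This proves (iii).
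\end{proof}

We close by explaining how the same arguments give the variants of Theorem
\ref{main} stated in \cite[Sect. 4]{Z1}.

\begin{rem}
\label{weyl}
View $W(E_8)$ as the group of isometries of $\Pic(S)$ fixing $\K_S$, and
$\A_8$ as the subgroup of even permutations of the $E_i$. Suppose that the
Galois image contains $w\A_8w^{-1}$ for some $w\in W(E_8)$. Every class $E$
with $E\cdot E=E\cdot\K_S=-1$ is the class of an exceptional curve
\cite[Th. 26.2]{Manin}. So the $w(E_i)$ are eight disjoint exceptional
curves. Contracting them gives a smooth rational surface of Picard number
$1$, that is, $\P^2$. After a finite extension of $K$, the Galois image is
exactly $w\A_8w^{-1}$, and Theorem \ref{general} yields $\End(J(C))=\Z$.
This contains both Theorem 4.3 and Theorem 4.4 of \cite{Z1}.
\end{rem}

\begin{rem}
The points $x_i$ form a basis of $J(C)_2$ without any hypothesis on the
Galois action. Indeed, the ordered $8$-tuples in general position form a
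connected variety, over which the curves $C$ vary in a smooth proper family.
The $x_i$ are sections of the finite \'etale group scheme of $2$-torsion
points of the relative jacobian. Hence the kernel of $e_i\mapsto x_i$ does
not depend on the $8$-tuple. In particular it is $\ST_8$-invariant, and the
proof of Lemma \ref{basis} applies.

Now let $B$ be any Galois-invariant set of eight points in general position,
$K(B)$ the field of definition of its points, and $C_B$ the associated
curve. It follows that $K(J(C_B)_2)=K(B)$. If $\Gal(K)$ permutes $B$ through
$\ST_8$ or $\A_8$, then Corollary \ref{nonisom} shows that $J(C_B)$ and
$J(C_{B'})$ are not isomorphic over $\bar K$ for any Galois-invariant set
$B'$ of eight points in general position with $K(B')\ne K(B)$. This covers
the cases in which $K(B')/K$ is solvable or linearly disjoint from $K(B)$,
which are those of \cite[Th. 4.7(ii)]{Z1}.
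\end{rem}

\end{document}
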